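\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BPC}{\mathbf{BPC}}
\newcommand{\FPL}{\mathbf{FPL}}
\newcommand{\EBPC}{\mathbf{EBPC}}
\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\coNEXP}{\mathrm{coNEXP}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\rt}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Admissibility in Visser's Logics\\ via Monotone Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the admissibility problem for Visser's basic propositional logic $\BPC$ and formal propositional logic $\FPL$. In these logics, and in the serial extension $\EBPC$, admissibility of rules is decidable and $\coNEXP$-complete, with or without parameters. The proof replaces a substitution by a monotone table of exponential size and shows that every such table gives back a substitution. We also prove that the admissible rules of $\BPC$ and $\FPL$ have no basis in finitely many variables, and that both logics have nullary unification type, unlike intuitionistic logic and their modal companions $\mathbf{K4}$ and $\mathbf{GL}$.
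\end{abstract}

\section{Introduction}

\begin{quote}
\textit{Can one decide whether a given rule of inference is admissible in the intuitionistic propositional calculus?} (Problem 40 of \cite{Fr}, paraphrased.)
\end{quote}

A rule is admissible in a logic if each substitution that turns its premises into theorems does the same to its conclusion. The notion depends only on the theorems, so it describes which inferences a logic allows independently of any calculus. This matters particularly when the implication is weak. In the basic logic $\BPC$, introduced by Visser \cite{Vi} and developed on constructive grounds by Ruitenburg and Ardeshir \cite{Ru1,AR}, the assumptions $A$ and $A\to B$ do not entail $B$, although modus ponens is admissible. The same happens in Visser's formal logic $\FPL$, where implication is read through provability in arithmetic. Which other rules do these logics admit, and can we recognize them?

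For the neighbouring logics the answers are well known. Rybakov proved that admissibility is decidable in intuitionistic logic $\IPC$ and in $\mathbf{K4}$ and $\mathbf{GL}$, and that the admissible rules of $\IPC$ have no finite basis; see \cite{Ry}. Ghilardi \cite{Gh2,Gh3} explained decidability by showing that unification in these logics is finitary. Explicit bases were obtained by Iemhoff \cite{Ie} and Je\v{r}\'abek \cite{Je1}, and Je\v{r}\'abek proved that the decision problems are $\coNEXP$-complete \cite{Je2}; for parameters see \cite{Je3}. These methods have since reached several intuitionistic modal logics \cite{Gi} and the modal logics of bounded height \cite{Lu}. On the negative side, a recent preprint \cite{Pa} announces that unification in $\mathbf K$ is undecidable. To our knowledge, even the decidability of admissibility has remained unsettled for Visser's logics.

One might expect to obtain it from the embeddings of $\BPC$ into $\mathbf{K4}$ and of $\FPL$ into $\mathbf{GL}$. However, the rule
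\[
\frac{\neg(p\wedge q)}{\neg p\vee\neg q}
\]
is admissible in $\BPC$ and $\FPL$, while it is not admissible in $\IPC$ and its translation is admissible in neither modal logic (Example \ref{Ex}). The source of such rules is a constraint on substitutions. A formula true at a point of a Kripke model remains true if we give the point more atoms or fewer successors. Hence a substitution has to behave monotonically even on points that are unrelated by accessibility. In the modal criteria it is enough to find a suitable predecessor for each finite set of points separately. Here the choices have to be compatible with one another, and there are infinitely many of them.

We make this requirement finite by an adjunction. To an upward closed set of points we assign its \emph{residue}, which records the relevant atoms and implications that a predecessor of the set may force. Inside a given model, each residue that occurs is produced by a largest set. By monotonicity, the predecessor of that set gets the least value among the predecessors with the same atoms and the same residue. It will be enough to record these least values, once globally and once at each node of a small countermodel. The resulting table is what we call a certificate. To recover a substitution, we use the certificate to label all finite models. We then have to show that the labelling is expressible by formulas, which takes some care at reflexive points.

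This gives the following results.
\begin{itemize}
\item[$(i)$] Admissibility in $\BPC$, $\FPL$ and $\EBPC$ is $\coNEXP$-complete, with or without parameters (Theorem \ref{Main}).
\item[$(ii)$] The admissible rules of $\BPC$ and $\FPL$ have no basis in finitely many variables (Theorem \ref{NoBasis}).
\item[$(iii)$] Unification in $\BPC$ and $\FPL$ is nullary (Theorem \ref{Nullary}). So $(i)$ cannot be reached by computing finite complete sets of unifiers.
\end{itemize}

Section \ref{Pre} fixes the semantics, and Section \ref{Lab} proves the definability theorem for labellings. Certificates are introduced in Section \ref{Cert}, and Section \ref{Rep} shows that they characterize the inadmissible rules. The complexity is determined in Section \ref{Comp}. Section \ref{Bases} deals with bases and unification.

\section{Preliminaries}\label{Pre}

The \emph{atoms} are divided into \emph{variables} and \emph{parameters}, with countably many of each. Formulas are built from atoms by $\top,\bot,\wedge,\vee,\to$. We write $\Box A$ for $\top\to A$, $\neg A$ for $A\to\bot$, and $A\leftrightarrow B$ for $(A\to B)\wedge(B\to A)$. The connectives $\wedge$ and $\vee$ bind more strongly than $\to$.

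\begin{dfn}
A \emph{model} is a triple $(W,R,V)$, where $W$ is a finite set, $R$ is a transitive and antisymmetric relation on $W$, and $V(w)$ is a set of atoms such that $wRx$ implies $V(w)\subseteq V(x)$. Forcing is defined as usual for atoms and lattice connectives, and
\[
w\Vdash A\to B\quad\text{iff}\quad\text{every $x\in R(w)$ that forces $A$ forces $B$},
\]
where $R(w)=\{x\mid wRx\}$. Every model is a $\BPC$-model. It is an $\FPL$-model if $R$ is irreflexive, and an $\EBPC$-model if no $R(w)$ is empty.
\end{dfn}

The following completeness theorem is all that we need to know about the three logics. It is unaffected by our requirement of antisymmetry, since mutually accessible points have the same valuation and can be identified.

\begin{thm}[\cite{Vi,AR,AH}]
For $L\in\{\BPC,\FPL,\EBPC\}$, we have $\vdash_L A$ iff $A$ is forced at all points of all $L$-models.
\end{thm}

A point is always considered together with its model, and $\Th(w)$ is the set of formulas forced at $w$. Forcing persists along $R$. The members of $R(w)\setminus\{w\}$ are the \emph{strict} successors of $w$. A point of a set is \emph{maximal} in it if it has no strict successor there. An \emph{upset} is a set closed under successors; we also regard it as a model, which does not change forcing. The sets $R(w)$, $R(w)\setminus\{w\}$ and the \emph{cone} $\{w\}\cup R(w)$ are upsets. A \emph{dead end} is a point without successors, or equivalently a point forcing $\Box\bot$.

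Let $X$ be a model, possibly empty, and let $v$ be a set of atoms true throughout $X$. We denote by $\rt vX$ a new irreflexive point with valuation $v$ placed below all of $X$, and by $\rt vX^\circ$ its reflexive variant. By adding a root with empty valuation, we see that $\vdash_L A\to B$ iff every point of an $L$-model that forces $A$ forces $B$. In the same way, all three logics have the disjunction property.

\begin{lem}[Comparison]\label{Compare}
If $V(w)\subseteq V(w')$ and every successor of $w'$ has the same theory as some successor of $w$, then $\Th(w)\subseteq\Th(w')$. In particular, whenever the points involved are defined:
\begin{itemize}
\item[$(i)$] $\Th\rt vX\subseteq\Th\rt{v'}{X'}$ if $v\subseteq v'$ and $X'$ is an upset of $X$;
\item[$(ii)$] $\Th\rt vX^\circ\subseteq\Th\rt vX$;
\item[$(iii)$] $\Th(w)=\Th\rt{V(w)}{R(w)}$.
\end{itemize}
\end{lem}
\begin{proof}
The assumptions transfer atoms and implications from $w$ to $w'$. Every formula is a lattice combination of these.
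\end{proof}

\begin{dfn}
A \emph{substitution} replaces variables by formulas and fixes parameters. It \emph{unifies} a set $\Gamma$ in $L$ if $\vdash_L\sigma A$ for all $A\in\Gamma$. A rule $\Gamma/C$, with $\Gamma$ finite, is \emph{admissible} in $L$ if every unifier of $\Gamma$ unifies $C$.
\end{dfn}

\begin{exam}\label{Ex}
Let $L$ be $\BPC$ or $\FPL$. By Lemma \ref{Compare}, the dead end that forces all atoms forces every formula that is forced anywhere. Hence $\neg(p\wedge q)/\neg p\vee\neg q$ is admissible in $L$. In $\IPC$ it fails for $q:=\neg p$. Now translate each atom $a$ by $a\wedge\Box a$, and implication by boxed material implication. If we substitute the classical negation of $p$ for $q$, the translated premise becomes a theorem of $\mathbf{K4}$. The translated conclusion fails at an irreflexive root below two dead ends that disagree on $p$. So the translated rule is admissible in neither $\mathbf{K4}$ nor $\mathbf{GL}$.
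\end{exam}

Until Section \ref{Comp}, the logic $L$ is $\BPC$ or $\FPL$, and all points belong to $L$-models.

\section{Definable Labellings}\label{Lab}

Our substitutions will first be described by a recursion on finite models. In this section we give a condition under which the result of such a recursion can be expressed by formulas.

Fix a finite set $Z$ of atoms. Write $w\equiv_m w'$ if $w$ and $w'$ force the same formulas over $Z$ with at most $m$ nested implications. Up to equivalence there are finitely many such formulas, so there are finitely many classes. For a class $c$, let $A_c$ be the conjunction of those formulas that are forced in $c$, and let $B_c$ be the disjunction of the others. A point is in $c$ iff it forces $A_c$ and refutes $B_c$. Thus $A_c\to B_c$ says that no successor is in $c$. This gives the \emph{back-and-forth property}: if $w\equiv_{m+1}w'$, each successor of either point is $\equiv_m$-equivalent to a successor of the other.

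\begin{dfn}\label{Reg}
A \emph{labelling} is a map $\ell$ from points to a finite set $Q$. We put
\[
v(w)=V(w)\cap Z,\qquad D(w)=\ell[R(w)],\qquad E(w)=\ell[R(w)\setminus\{w\}].
\]
The labelling is \emph{regular} if there are partial functions $f$ and $f^\circ$ such that:
\begin{itemize}
\item[(R1)] $\ell(w)=f(v(w),D(w))$ for every $w$;
\item[(R2)] $\ell(w)=f^\circ(v(w),E(w))$ for every reflexive $w$;
\item[(R3)] if $f(v,E)\in E$, then $f^\circ(v,E)=f(v,E)$.
\end{itemize}
\end{dfn}

The first lemma is a routine use of characteristic formulas. For the expressive power of this language in general, see \cite{Ru2}.

\begin{lem}\label{Define}
Let $\ell$ be constant on $\equiv_m$-classes, and let $\mathcal U$ be a set of pairs $(v,D)$ with $v\subseteq Z$ and $D\subseteq Q$. There is a formula over $Z$ that is forced at $w$ iff $v\subseteq v(w)$ and $D(w)\subseteq D$ for some $(v,D)\in\mathcal U$.
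\end{lem}
\begin{proof}
Take $\bigvee_{(v,D)\in\mathcal U}\bigl(\bigwedge v\wedge\bigwedge_{\ell(c)\notin D}(A_c\to B_c)\bigr)$, where $c$ ranges over the $\equiv_m$-classes.
\end{proof}

On irreflexive models, the next theorem is a form of the de Jongh--Sambin fixed point theorem. Its proof is a rank induction of the kind used in \cite{Gh3}.

\begin{thm}\label{Bounded}
Every regular labelling is constant on $\equiv_m$-classes for some $m$.
\end{thm}
\begin{proof}
We show by induction on $n$ that there is an $m$ such that
\[
w\equiv_m w'\ \text{ and }\ |D(w)|<n\quad\text{imply}\quad D(w)=D(w'). \tag{$*$}
\]
By (R1), the conclusion also gives $\ell(w)=\ell(w')$, so the case $n=|Q|+1$ is the theorem. The case $n=0$ is vacuous. Assume that $m$ works for $n$. We show that $m+4$ works for $n+1$.

\medskip\noindent
\textbf{Claim I.} If $x\equiv_{m+2}x'$, $\ell(x)\notin E(x)$ and $|E(x)|<n$, then $\ell(x)\in\{\ell(x')\}\cup D(x')$.

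\smallskip
If $x$ is irreflexive, apply $(*)$. Suppose that $x$ is reflexive. Call a point $y$ \emph{low} if $\{\ell(y)\}\cup D(y)\subseteq E(x)$. By $(*)$, a point that is $\equiv_m$-equivalent to a low point is low and has the same label. The strict successors of $x$ are low, and $x$ is not.

Since $xRx$, back-and-forth gives a successor of $x'$ that is not low. Let $y'$ be a maximal one, so that all its strict successors are low. It is $\equiv_{m+1}$-equivalent to a successor of $x$, and this can only be $x$. Hence $y'$ also has a successor that is not low, which means that $y'$ is reflexive. Back-and-forth between $x$ and $y'$ matches low successors with low successors, so $E(y')=E(x)$. By (R2) we get $\ell(x)=\ell(y')\in D(x')$.

\medskip\noindent
\textbf{Claim II.} If $w\equiv_{m+3}w'$ and $Y\subseteq R(w)$ is an upset with $|\ell[Y]|\le n$, then $\ell[Y]\subseteq D(w')$.

\smallskip
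Given $a\in\ell[Y]$, take a maximal $x\in Y$ with label $a$. Then $E(x)\subseteq\ell[Y]\setminus\{a\}$. Choose $x'\in R(w')$ with $x\equiv_{m+2}x'$. By Claim I and transitivity, $a\in D(w')$.

\medskip
Now let $w\equiv_{m+4}w'$ and $|D(w)|\le n$. Claim II gives $D(w)\subseteq D(w')$. If the inclusion is proper, take a maximal $x'\in R(w')$ with $\ell(x')\notin D(w)$, and put $E=E(x')\subseteq D(w)$. Choose $x\in R(w)$ with $x\equiv_{m+3}x'$. Note that $\{\ell(x)\}\cup D(x)\subseteq D(w)$.

If $|E|<n$, Claim I with the roles of $x$ and $x'$ exchanged gives $\ell(x')\in D(w)$, a contradiction. Otherwise $E=D(w)$. Claim II, applied to the strict successors of $x'$, gives $E\subseteq D(x)$, and so $D(x)=E$. For $v=v(x)=v(x')$ we obtain $f(v,E)=\ell(x)\in E$. But $\ell(x')=f(v,E)$, by (R1) if $x'$ is irreflexive and by (R2) and (R3) if it is reflexive. This is again a contradiction.
\end{proof}

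\section{Monotone Certificates}\label{Cert}

Fix a rule $\Gamma/C$. Let $\Phi$ consist of those subformulas of the rule that are atoms or implications. Let $I\subseteq\Phi$ be the set of implications and $\Pi\subseteq\Phi$ the set of parameters.

\begin{dfn}
A \emph{type} is a subset $t$ of $\Phi$. For a subformula $A$ of the rule, $t\vDash A$ means that $A$, read as a lattice combination of members of $\Phi$, is true when exactly the members of $t$ are true. The type of a point is $\tp(w)=\Th(w)\cap\Phi$. Put
\[
\mu(t)=(t\setminus I)\cup\{A\to B\in I\mid t\nvDash A\text{ or }t\vDash B\},\qquad t^\flat=t\cap\mu(t).
\]
The \emph{residue} of a set $D$ of types is $r(D)=\bigcap_{t\in D}t^\flat$, with $r(\emptyset)=\Phi$. For $k\subseteq\Phi$, we say that
\begin{itemize}
\item $t$ \emph{fits} $k$ if $t\subseteq k$ and $t\cap I=k\cap I$;
\item $t$ \emph{fits $k$ reflexively} if $t\subseteq k$ and $t\cap I=k\cap\mu(t)\cap I$.
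\end{itemize}
Note that $t^\flat=t$ in the second case.
\end{dfn}

\begin{lem}\label{Types}
\begin{itemize}
\item[$(i)$] If $wRx$, then $\tp(w)\subseteq\tp(x)^\flat$.
\item[$(ii)$] If $X$ is an upset, then $r(\tp[X])=\bigcap_{x\in X}\mu(\tp(x))$.
\item[$(iii)$] The type of any point $w$ fits $r(\tp[R(w)])$. If $w$ is reflexive, it also fits $r(\tp[R(w)\setminus\{w\}])$ reflexively.
\item[$(iv)$] Assign a type $t_w$ to each point of a model, and let $k_w$ be the residue of the types assigned to the strict successors of $w$. Suppose that $t_w$ fits $k_w$ for irreflexive $w$, and fits it reflexively for reflexive $w$. Then $w\mapsto t_w\setminus I$ is a valuation on the same frame, and under it $\tp(w)=t_w$.
\end{itemize}
\end{lem}
\begin{proof}
Part $(i)$ follows from persistence and the forcing clause for implication. For $(ii)$, an implication without counterexamples in $X$ is forced throughout $X$. Part $(iii)$ follows from $(i)$, $(ii)$ and the forcing clause.

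In $(iv)$, the valuation is persistent because $t_w\subseteq k_w$. Assume inductively that the conclusion holds at the strict successors of $w$. By $(ii)$, a member of $I$ is in $k_w$ iff no strict successor is a counterexample to it. This settles the irreflexive case. In the reflexive case use a further induction on formulas: $w$ forces $A\to B\in I$ iff this implication belongs to both $k_w$ and $\mu(t_w)$, that is, iff it belongs to $t_w$.
\end{proof}

A \emph{tree} is a rooted model in which the predecessors of each point form a chain. For a tree $N$, write $s\le t$ if $s=t$ or $sRt$. Adding a new least element $0$ and a new greatest element $\infty$ turns $N$ into a lattice $N^+$.

\begin{dfn}\label{DefCert}
Let $T$ be a set of types, each satisfying all members of $\Gamma$. Let $N$ be an $L$-model over the atoms of $\Phi$ which is a tree with at most $(|\Phi|+1)^{|\Phi|}$ points, whose types are in $T$, and whose root refutes $C$. Put
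\[
K_0=\{r(D)\mid D\subseteq T\},\qquad K_s=\{r(\tp[Y])\mid Y\subseteq R(s)\}\ \ (s\in N),\qquad K_\infty=\{\Phi\}.
\]
A \emph{cell} is a triple $(s,e,k)$ with $s\in N^+$, $k\in K_s$ and $e\subseteq k\cap\Pi$. Cells are ordered componentwise. An \emph{$L$-certificate} for $\Gamma/C$ consists of such $T$ and $N$, together with a map $g$ from cells to $T$ satisfying:
\begin{itemize}
\item[(C1)] $g(s,e,k)$ fits $k$, and $g(s,e,k)\cap\Pi=e$;
\item[(C2)] $g$ is monotone, where $T$ is ordered by inclusion;
\item[(C3)] $g(s,\ \tp(s)\cap\Pi,\ r(\tp[R(s)]))=\tp(s)$ for all $s\in N$.
\end{itemize}
If $L=\BPC$, it also contains, for each cell $(0,e,k)$, a type $h(e,k)\in T$ such that:
\begin{itemize}
\item[(C4)] $h(e,k)$ fits $k$ reflexively, $h(e,k)\cap\Pi=e$, and $h(e,k)\subseteq g(0,e,k)$.
\end{itemize}
\end{dfn}

\begin{rem}
The existence of fitting types corresponds to the familiar conditions on tight predecessors in modal logic \cite{Ry,Je1}. The additional ingredients are the inclusions in (C2) and (C4), and the dependence of $g$ on the nodes of $N^+$.
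\end{rem}

\section{Representation Theorems}\label{Rep}

We prove that a rule is inadmissible exactly when it has a certificate. We begin by compressing a substitution. The tree is obtained by the standard selection of maximal counterexamples; see \cite{CZ}.

\begin{thm}\label{Extract}
If $\Gamma/C$ is not admissible in $L$, then it has an $L$-certificate.
\end{thm}
\begin{proof}
Let $\sigma$ unify $\Gamma$ but not $C$, and put $\tau(w)=\{A\in\Phi\mid w\Vdash\sigma A\}$. This is the type of $w$ under the valuation that makes an atom $p$ true where $\sigma p$ is forced. Hence Lemma \ref{Types} applies to $\tau$. Let $T$ be the set of all values of $\tau$; they all satisfy $\Gamma$. By taking a finite disjoint union, choose an $L$-model $M=(W,R,V)$ with $\tau[W]=T$ and with a point $w_0\nVdash\sigma C$.

\medskip\noindent
\textit{The tree.} Say that $x\in W$ \emph{violates} $b\in\Phi$ if $b\notin\mu(\tau(x))$. Let $J(x)$ be the set of all $b$ violated by some strict successor of $x$. For $b\in J(x)$, choose a maximal such successor $x_b$. Then $J(x_b)\subseteq J(x)\setminus\{b\}$.

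Define a set $N$ of sequences and a map $\pi:N\to W$ as follows. The empty sequence is in $N$ and is sent to $w_0$. If $s\in N$ and $b\in J(\pi s)$, then $sb\in N$ and $\pi(sb)=(\pi s)_b$. The sequences have length at most $|\Phi|$, which gives the required bound on $|N|$. Let $sRt$ if $s$ is a proper initial segment of $t$, or if $s=t$ and $\pi s$ is reflexive. Give $s$ the valuation $\tau(\pi s)\setminus I$.

We have $\pi[R(s)]\subseteq R(\pi s)$, and whatever is violated in $R(\pi s)$ is violated in $\pi[R(s)]$. An induction on formulas now gives $\tp(s)=\tau(\pi s)$. In particular, the root refutes $C$. By Lemma \ref{Types}$(ii)$,
\[
r(\tp[R(s)])=r(\tau[R(\pi s)]). \tag{1}
\]

\noindent
\textit{The table.} For an upset $X$ of $M$ and $k\subseteq\Phi$, put
\[
X|k=\{x\in X\mid k\subseteq\tau(x)^\flat\}.
\]
This is an upset by Lemma \ref{Types}$(i)$. For $Y\subseteq X$ we have the adjunction
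\[
Y\subseteq X|k\quad\text{iff}\quad k\subseteq r(\tau[Y]).
\]
Consequently, if $k=r(\tau[Y])$ for some $Y\subseteq X$, then $r(\tau[X|k])=k$.

Put $X_0=W$ and $u_0=\emptyset$. For $s\in N$, put $X_s=R(\pi s)$ and $u_s=V(\pi s)\setminus\Pi$. Finally, let $X_\infty=\emptyset$ and let $u_\infty$ contain all atoms outside $\Pi$. As $s$ increases in $N^+$, the set $u_s$ increases and $X_s$ decreases. By the preceding paragraph, every cell $(s,e,k)$ satisfies
\[
r(\tau[X_s|k])=k. \tag{2}
\]
Define
\[
w(s,e,k)=\rt{u_s\cup e}{X_s|k},\qquad g(s,e,k)=\tau(w(s,e,k)).
\]
The point exists: $u_s$ holds throughout $X_s$, and $e$ holds throughout $X_s|k$ because $e\subseteq k$ and $\sigma$ fixes parameters.

Condition (C1) follows from (2) and Lemma \ref{Types}$(iii)$, and (C2) follows from Lemma \ref{Compare}$(i)$. By (1), the point attached to the cell in (C3) is $\rt{V(\pi s)}{R(\pi s)}$, so (C3) follows from Lemma \ref{Compare}$(iii)$. If $L=\BPC$, put $h(e,k)=\tau(\rt e{W|k}^\circ)$. Then (C4) follows from (2), Lemma \ref{Types}$(iii)$ and Lemma \ref{Compare}$(ii)$.
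\end{proof}

For the converse, it is tempting to use $g$ at irreflexive points and $h$ at reflexive ones. This does not work, because a reflexive point $w$ has the same theory as the irreflexive point $\rt{V(w)}{R(w)}$. We therefore use labels that remember an application of $h$, and keep its value for as long as monotonicity is guaranteed.

\begin{thm}\label{Realize}
If $\Gamma/C$ has an $L$-certificate, then it is not admissible in $L$.
\end{thm}
\begin{proof}
Take new variables $z_s$ for $s\in N$, and put
\[
Z=\Pi\cup\{z_s\mid s\in N\},\qquad v_s=(\tp(s)\cap\Pi)\cup\{z_t\mid t\in N,\ t\le s\}.
\]
Let $Q$ be the disjoint union of $N$, $T$ and a set of \emph{loop labels}. For $\FPL$ there are no loop labels. For $\BPC$ there is one, written $\rho_{e,j}$, for each cell $(0,e,j)$ with $h(e,j)\ne j$. Define $o:Q\to T$ by
\[
o(s)=\tp(s),\qquad o(t)=t,\qquad o(\rho_{e,j})=h(e,j).
\]
For $D\subseteq Q$, abbreviate $r(o[D])$ to $r(D)$. By (C4), each loop label satisfies
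\[
o(\rho_{e,j})^\flat=h(e,j)\subsetneq j. \tag{3}
\]

For a pair $(v,D)$ with $v\subseteq Z$ and $D\subseteq Q$, we always write $e=v\cap\Pi$. Call the pair \emph{legal} if $e\subseteq r(D)$. For legal pairs define
\[
\nu(v,D)=\bigvee\{s\in N\mid z_s\in v,\ D\subseteq R(s)\},\qquad G(v,D)=g(\nu(v,D),e,r(D)),
\]
where the join is taken in $N^+$. The argument of $g$ is a cell. Indeed, if $D=\emptyset$, then $r(D)=\Phi$ belongs to every $K_s$. If $D\neq\emptyset$, the set being joined is a chain, so its join is either $0$ or one of its members.

Define $f(v,D)\in Q$ for legal pairs by the following clauses.
\begin{itemize}
\item[(F1)] If $v=v_s$ and $D=R(s)$ for some $s\in N$, the value is $s$.
\item[(F2)] If $\rho_{e,j}\in D$ and $j\subseteq r(D\setminus\{\rho_{e,j}\})$ for some $j$, the value is $\rho_{e,j}$.
\item[(F3)] Otherwise the value is $G(v,D)\in T$.
\end{itemize}
The first two clauses exclude each other, and $s$ in (F1) is unique. So is $j$ in (F2), since by (3) two different choices would satisfy $j\subsetneq j'\subsetneq j$.

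If $L=\BPC$, define also $f^\circ(v,D)$ by the first applicable clause below.
\begin{itemize}
\item[(L1)] If $f(v,D)\in D$, the value is $f(v,D)$.
\item[(L2)] If $v=v_s$ and $D=R(s)\setminus\{s\}$ for a reflexive $s\in N$, the value is $s$.
\item[(L3)] Let $k=r(D)$. The value is $\rho_{e,k}$ if $h(e,k)\neq k$, and is the type $k\in T$ if $h(e,k)=k$.
\end{itemize}
For $\FPL$, the statements about $f^\circ$ in the following claims are omitted.

\medskip\noindent
\textbf{Claim I.} The type $o(f(v,D))$ fits $r(D)$, and $o(f^\circ(v,D))$ fits $r(D)$ reflexively. Both meet $\Pi$ in $e$.

\smallskip
For (F1) and (L2) use Lemma \ref{Types}$(iii)$. For (F3) and (L3) use (C1) and (C4). In (F2), (3) gives $r(D)=h(e,j)$, and every set fits itself. In (L1), let $t=o(f(v,D))$. Then $t\subseteq r(D)\subseteq t^\flat\subseteq t$. Thus $t=r(D)\subseteq\mu(t)$, and $t$ fits $r(D)$ reflexively. The statement on parameters is immediate in each clause.

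\medskip\noindent
\textbf{Claim II.} If $d=f^\circ(v,D)$, then $(v,D\cup\{d\})$ is legal and $f(v,D\cup\{d\})=d$.

\smallskip
Legality follows from Claim I. The equation is trivial for (L1). It follows from (F1) for (L2), and from (F2) for the first alternative of (L3). It remains to consider $d=k=r(D)=h(e,k)$. Here $k^\flat=k$, so $r(D\cup\{d\})=k$. Clause (F1) does not apply to $D\cup\{d\}$, since $d\notin N$. If (F2) applied with $\rho_{e,j}$, we would have $j\subseteq k=r(D)\subseteq h(e,j)$, contrary to (3). As $\nu(v,D\cup\{d\})=0$, the value is $g(0,e,k)$. Finally, $k=h(e,k)\subseteq g(0,e,k)\subseteq k$.

\medskip\noindent
\textbf{Claim III.} If $(v,D)$ and $(v',D')$ are legal, $v\subseteq v'$ and $D'\subseteq D$, then $o(f(v,D))\subseteq o(f(v',D'))$.

\smallskip
In (F1) we have $\nu(v,D)=s$, so $o(f(v,D))=G(v,D)$ by (C3). The same equation holds in (F3). In (F2) we have $G(v,D)\subseteq r(D)=o(f(v,D))$. Thus $G$ is contained in $o\circ f$ at every legal pair. Since $\nu(v,D)\le\nu(v',D')$ and $r(D)\subseteq r(D')$, condition (C2) gives
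\[
G(v,D)\subseteq G(v',D')\subseteq o(f(v',D')).
\]
This proves the claim unless $f(v,D)$ is a loop label $\rho=\rho_{e,j}$. In that case, if $\rho\notin D'$, then $j\subseteq r(D')$, and (C4) and (C2) give
\[
o(\rho)=h(e,j)\subseteq g(0,e,j)\subseteq G(v',D')\subseteq o(f(v',D')).
\]
If $\rho\in D'$, legality gives $e\subseteq v'\cap\Pi\subseteq h(e,j)\cap\Pi=e$. Then (F2) applies to $(v',D')$ and yields $\rho$ again.

\medskip
Now label every $L$-model from the top down, with the notation of Definition \ref{Reg}:
\[
\ell(w)=\begin{cases}f(v(w),E(w))&\text{if $w$ is irreflexive,}\\ f^\circ(v(w),E(w))&\text{if $w$ is reflexive.}\end{cases}
\]
By Claim I and the persistence of parameters, all pairs that occur are legal. The labelling is regular. For $\BPC$, (R1) follows from Claim II, (R2) holds by definition, and (R3) is (L1). For $\FPL$, take $f^\circ=f$ in Definition \ref{Reg}.

By Theorem \ref{Bounded}, we can apply Lemma \ref{Define}. For a variable $p\in\Phi$, let $\sigma p$ be the formula that it provides for the set of legal pairs $(v,D)$ with $p\in o(f(v,D))$. By (R1) and Claim III,
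\[
w\Vdash\sigma p\quad\text{iff}\quad p\in o(\ell(w)).
\]
By Claim I this also holds for $p\in\Pi$. Claim I and Lemma \ref{Types}$(iv)$ now show that $w\Vdash\sigma A$ iff $o(\ell(w))\vDash A$, for each subformula $A$ of the rule. Since $o$ takes values in $T$, the substitution $\sigma$ unifies $\Gamma$.

Finally, give the frame of $N$ the valuation $s\mapsto v_s$. We check from the top down that $\ell(s)=s$. If $s$ is irreflexive, this is (F1). If $s$ is reflexive, then $E(s)=R(s)\setminus\{s\}\subseteq N$. The value $f(v_s,E(s))$ is given by (F3), so it is not in $E(s)$, and (L2) applies. Hence the root refutes $\sigma C$.
\end{proof}

\section{The Complexity of Admissibility}\label{Comp}

The upper bound is now a matter of counting. For the lower bound we use the $\NEXP$-completeness of \emph{succinct $3$-colourability} \cite{PY}: given a Boolean circuit with $2n$ inputs that computes the edge relation of a graph on $\{0,1\}^n$, decide whether the graph is $3$-colourable. The bound is the analogue of the one in \cite{Je2}. We give a direct reduction because the substitution must be written in the weaker language. The formula that generates all vertices follows the idea of Ladner's tree formulas \cite{La}.

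\begin{thm}\label{Main}
Let $L\in\{\BPC,\FPL,\EBPC\}$. Admissibility in $L$ is $\coNEXP$-complete. The upper bound holds for rules with parameters, and the lower bound holds for rules without them.
\end{thm}
\begin{proof}
\textit{Upper bound.} For $\BPC$ and $\FPL$, Theorems \ref{Extract} and \ref{Realize} show that a rule is inadmissible iff it has a certificate. For a rule of size $n$, a certificate has at most $2^n$ types, $(n+1)^n$ nodes and $((n+1)^n+2)4^n$ cells. Each $K_s$ is computed by closing a family of subsets of $\Phi$ under intersections. So a certificate can be guessed and checked in time $2^{O(n\log n)}$.

For $\EBPC$, put $A^*=\neg\Box\bot\to A\vee\Box\bot$. A point forces $\neg\Box\bot$ and refutes $\Box\bot$ iff its cone is an $\EBPC$-model. Hence $\vdash_{\EBPC}A$ iff $\vdash_{\BPC}A^*$. The translation commutes with substitutions, so it reduces admissibility in $\EBPC$ to admissibility in $\BPC$.

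\medskip\noindent
\textit{Lower bound.} We may describe rules with shared subformulas. To remove the sharing, introduce a variable $p_A$ for each compound subformula $A$, put $p_A=A$ for atoms and constants, and add the premises $p_{A\circ B}\leftrightarrow(p_A\circ p_B)$. Then replace each original premise and the conclusion by its abbreviation. This takes polynomial time and does not affect admissibility, since $\vdash_L A\leftrightarrow B$ says that $A$ and $B$ are forced at the same points.

Given the circuit, use De Morgan's laws to construct a monotone circuit $\mathit{Edge}$ with inputs $x_{i,\epsilon},y_{i,\epsilon}$, for $1\le i\le n$ and $\epsilon\in\{0,1\}$. It computes adjacency of $\alpha$ and $\beta$ when exactly the inputs $x_{i,\alpha_i}$ and $y_{i,\beta_i}$ are true. In the same sense, $\mathit{Eq}=\bigwedge_i\bigvee_\epsilon(x_{i,\epsilon}\wedge y_{i,\epsilon})$ computes equality.

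Take variables $c_1,c_2,c_3$ and $a_{i,\epsilon}$ for $0\le i\le n$, and define
\begin{align*}
B=B_{n+1}&=\textstyle\bigvee_{i=0}^n(a_{i,0}\wedge a_{i,1}),\\
B_i&=(a_{i,0}\to B_{i+1})\vee(a_{i,1}\to B_{i+1})\qquad(0\le i\le n),\\
[\epsilon]A&=a_{0,\epsilon}\to A\vee B.
\end{align*}
Obtain $\mathit{Edge}'$ and $\mathit{Eq}'$ by putting $[0]a_{i,\epsilon}$ for $x_{i,\epsilon}$ and $[1]a_{i,\epsilon}$ for $y_{i,\epsilon}$. Our rule has the conclusion $B_0$ and the following premises, for $j,k\in\{1,2,3\}$ with $j\ne k$:
\begin{align*}
&\textstyle\bigwedge_{i=1}^n(a_{i,0}\vee a_{i,1})\to c_1\vee c_2\vee c_3, \tag{P1}\\
&\mathit{Edge}'\wedge[0]c_j\wedge[1]c_j\to[0]\bot\vee[1]\bot, \tag{P2}\\
&\mathit{Eq}'\wedge[0]c_j\wedge[1]c_k\to[0]\bot\vee[1]\bot. \tag{P3}
\end{align*}
We show that it is inadmissible iff the graph is $3$-colourable.

Let $\chi$ be a proper colouring. Let $\sigma$ fix the $a_{i,\epsilon}$, and put
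\[
\sigma c_j=\bigvee_{\chi(\alpha)=j}\ \bigwedge_{i=1}^n a_{i,\alpha_i}.
\]
Then $\sigma$ unifies (P1). Suppose that a point $w$ forces the substituted antecedent of (P2) or (P3) and refutes the consequent. It has successors $x\Vdash a_{0,0}$ and $y\Vdash a_{0,1}$ that refute $B$. So $w\Vdash[0]A$ implies $x\Vdash A$, and $w\Vdash[1]A$ implies $y\Vdash A$. In particular $x\Vdash\sigma c_j$. As $x\nVdash B$, the variables $a_{i,\epsilon}$ with $i\geq1$ true at $x$ are exactly those of a vertex $\alpha$ of colour $j$. Likewise $y$ determines a vertex $\beta$, of colour $j$ in (P2) and of colour $k$ in (P3). By monotonicity of the circuits, $\alpha$ and $\beta$ are adjacent in the first case and equal in the second. Both are impossible, so $\sigma$ unifies all premises.

The formula $\sigma B_0=B_0$ is not a theorem. Take the tree of binary sequences of length at most $n+1$, where $(\delta_0,\dots,\delta_{i-1})$ forces exactly the atoms $a_{l,\delta_l}$ with $l<i$. Make it reflexive for $\EBPC$ and irreflexive otherwise. By downward induction, the sequences of length $i$ refute $B_i$.

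Conversely, let $\sigma$ unify the premises, and take an $L$-model refuting $\sigma B_0$. Unfolding $B_0$ and using persistence, we find for each $\delta\in\{0,1\}^{n+1}$ a point $x_\delta$ that forces all $\sigma a_{i,\delta_i}$ and refutes $\sigma B$. By (P1), for each $\epsilon$ and each vertex $\alpha$ we can choose $\chi_\epsilon(\alpha)$ such that $x_{\epsilon\alpha}\Vdash\sigma c_{\chi_\epsilon(\alpha)}$.

Given $\alpha$ and $\beta$, let $X$ be the union of the cones of $x_{0\alpha}$ and $x_{1\beta}$, and let $w=\rt\emptyset X$. This is a point of an $L$-model. Any point of the second cone that forces $\sigma a_{0,0}$ forces $\sigma B$, and symmetrically for the first cone. Therefore
\[
w\Vdash\sigma([0]A)\ \text{ iff }\ x_{0\alpha}\Vdash\sigma A,\qquad
w\Vdash\sigma([1]A)\ \text{ iff }\ x_{1\beta}\Vdash\sigma A.
\]
Thus $w$ refutes $\sigma([0]\bot\vee[1]\bot)$. It forces $\sigma\mathit{Eq}'$ if $\alpha=\beta$, and it forces $\sigma\mathit{Edge}'$ if $\alpha$ and $\beta$ are adjacent. Now (P3) gives $\chi_0=\chi_1$, and (P2) shows that this colouring is proper.
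\end{proof}

\begin{cor}
In each of the three logics, unifiability with parameters is $\NEXP$-complete. Moreover, the universal theory of the Lindenbaum algebra is decidable, even with constants for the parameters.
\end{cor}
\begin{proof}
A set $\Gamma$ is unifiable iff $\Gamma/\bot$ is inadmissible. For hardness, make the $a_{i,\epsilon}$ parameters in the reduction above. Then no substitution unifies $B_0$, so the premises are unifiable iff the graph is $3$-colourable.

A universal sentence is equivalent to a conjunction of universally quantified clauses. Such a clause says that every unifier of certain formulas $A\leftrightarrow B$ unifies one of certain other formulas of this form. By the disjunction property, this is the admissibility of one rule, with $\bot$ as the empty disjunction.
\end{proof}

\section{Bases and Unification}\label{Bases}

In this section $L$ is $\BPC$ or $\FPL$, and formulas contain no parameters. A set of admissible rules is a \emph{basis} if the conclusion of every admissible rule can be derived from its premises by substitution instances of rules in the set, together with the consequence relation of $L$. About the latter we use only that it preserves forcing at each point of an $L$-model.

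\begin{lem}\label{Rules}
For each $d\ge2$, the following rule is admissible in $L$:
\[
\frac{p\wedge\Box\bot\to q_1\vee\dots\vee q_d}{p\to(\Box\bot\to q_1)\vee\dots\vee(\Box\bot\to q_d)}. \tag{$S_d$}
\]
\end{lem}
\begin{proof}
Let $\sigma$ unify the premise, and let $w\Vdash\sigma p$. By Lemma \ref{Compare}, the dead end $\rt{V(w)}\emptyset$ forces $\sigma p$, and hence some $\sigma q_i$. By the same lemma, every dead end in $R(w)$ forces this $\sigma q_i$.
\end{proof}

\begin{thm}\label{NoBasis}
The admissible rules of $L$ have no basis consisting of rules with a bounded number of variables. In particular, they have no finite basis.
\end{thm}
\begin{proof}
Fix $n$ and put $d=2^n+1$. Let $\mathcal C$ be the class of $L$-models in which every point $w\Vdash p$ has the following properties:
\begin{itemize}
\item[$(a)$] if $w$ is a dead end, it forces some $q_i$;
\item[$(b)$] every successor of $w$ is a dead end that refutes at most one of $q_1,\dots,q_d$.
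\end{itemize}
This class is closed under upsets, finite disjoint unions, and adding a root that refutes $p$. Let $\Lambda$ be the set of formulas valid in $\mathcal C$. It is closed under the consequence relation of $L$, and it contains the premise of $(S_d)$. It does not contain the conclusion. To see this, take $d$ dead ends, where the $i$th forces $p$ and exactly the $q_j$ with $j\ne i$. Add an irreflexive root with valuation $\{p\}$, and then another with empty valuation.

It remains to show that $\Lambda$ is closed under all instances of admissible rules with at most $n$ variables. Let $\Gamma/C$ have at most $n$ variables, and suppose that $\sigma\Gamma\subseteq\Lambda$ and $\sigma C\notin\Lambda$. We construct a certificate, so that $\Gamma/C$ is inadmissible by Theorem \ref{Realize}.

Follow the proof of Theorem \ref{Extract}, with $T$ the set of values of $\tau$ on $\mathcal C$, and with $M\in\mathcal C$. Here $\Pi=\emptyset$, so we omit $e$ from the notation. The one step that needs attention is that $g$ and $h$ must take values in $T$. We arrange that the points defining them belong to models in $\mathcal C$.

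Suppose that $x\Vdash p$. All its successors are dead ends, and so are maximal. We can therefore choose the points $x_b$ so that those with equal values of $\tau$ coincide. The type of a dead end contains $I$, so at most $2^n$ points are chosen. By $(b)$, the set
\[
u(x)=\bigcap_{b\in J(x)}V(x_b)
\]
contains some $q_i$, where the empty intersection is the set of all atoms. It also includes $V(x)$.

Call a cell $(s,k)$ \emph{exceptional} if $s\in N$, the point $\pi s$ forces $p$ and has a successor, and $X_s|k=\emptyset$. For every other cell, the model of $w(s,k)$ is in $\mathcal C$. Indeed, its root either refutes $p$, or is a dead end forcing some $q_i$, or has a nonempty set of successors that are as in $(b)$. The roots defining $h$ refute $p$, so their models are in $\mathcal C$ too. For an exceptional cell, (2) gives $k=\Phi$, and we redefine
\[
w(s,\Phi)=\rt{u(\pi s)}\emptyset.
\]
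This one-point model belongs to $\mathcal C$.

Condition (C1) still holds, since the successors have not changed. The cells in (C3) and (C4) are not exceptional. For (C2), we have only enlarged some valuations, so it suffices to consider cells strictly above an exceptional cell $(s,\Phi)$. They have the form $(t,\Phi)$, where $t=\infty$ or $t=sb$ for some $b\in J(\pi s)$. They are not exceptional, and their valuations include $u(\pi s)$. Hence Lemma \ref{Compare}$(i)$ applies as before.
\end{proof}

\begin{rem}
The argument also covers equational reasoning. Two formulas agree on $\mathcal C$ iff their biconditional is in $\Lambda$. So the algebra of formulas modulo agreement on $\mathcal C$ satisfies all quasi-identities in $n$ variables of the Lindenbaum algebra, but not the one expressing $(S_d)$. Thus the quasi-identities of the Lindenbaum algebra have no basis in finitely many variables.
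\end{rem}

We finish with unification. Consider substitutions on the finite set $P$ of variables of a given formula. Write $\sigma\preceq\theta$ if there is a substitution $\lambda$ with $\vdash_L\sigma p\leftrightarrow\lambda\theta p$ for all $p\in P$. A logic has \emph{nullary} unification type if some formula has a unifier that is below no $\preceq$-maximal unifier. Equivalently, that formula has no minimal complete set of unifiers. The same definitions apply to finite systems of equations in a variety. Ghilardi \cite{Gh1} proved that the variety of bounded distributive lattices has nullary type; see also \cite[Section 4.1]{BC}. We transfer this result through the dead ends.

\begin{thm}\label{Nullary}
The logics $\BPC$ and $\FPL$ have nullary unification type.
\end{thm}
\begin{proof}
Take a finite system $\mathcal E$ of lattice inequalities $a_i\le b_i$, in variables $P$, with a lattice unifier $\alpha$ that is below no maximal one. Put
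\[
A_{\mathcal E}=\bigwedge_i(\Box\bot\wedge a_i\to b_i).
\]
For a formula $A$, let $\overline A$ be the lattice term obtained by replacing its outermost implications by $\top$. Then $A$ entails $\overline A$, and the two agree at dead ends. Dead ends realize all two-valued assignments, so equivalent formulas give terms that are equal in bounded distributive lattices. Put $\overline\sigma p=\overline{\sigma p}$, and note that $\overline{\sigma A}=\overline\sigma\,\overline A$. It follows that $\sigma$ unifies $A_{\mathcal E}$ iff $\overline\sigma$ unifies $\mathcal E$. It also follows that $\sigma\preceq\theta$ implies $\overline\sigma\preceq\overline\theta$ in the lattice sense.

In particular, $\alpha$ unifies $A_{\mathcal E}$. Suppose that $\alpha\preceq\sigma$ for a maximal unifier $\sigma$ of $A_{\mathcal E}$. Then $\alpha\preceq\overline\sigma$, so $\overline\sigma$ is not maximal for $\mathcal E$. Choose a lattice unifier $\beta$ of $\mathcal E$ and a lattice substitution $\lambda$ with $\overline\sigma=\lambda\beta$ and $\beta\not\preceq\overline\sigma$. With new variables $y_p$, define
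\[
\theta p=\beta p\wedge(y_p\vee\Box\bot)\qquad(p\in P).
\]
Since $\overline\theta$ is equivalent to $\beta$, the substitution $\theta$ unifies $A_{\mathcal E}$. Extend $\lambda$ by $\lambda y_p=\sigma p$. Then $\lambda\theta p$ is equivalent to $\overline{\sigma p}\wedge(\sigma p\vee\Box\bot)$, which agrees with $\sigma p$ both at dead ends and elsewhere. So $\sigma\preceq\theta$. Maximality gives $\theta\preceq\sigma$, and hence $\beta\preceq\overline\sigma$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} M. Ardeshir and B. Hesaam, An introduction to Basic Arithmetic, \emph{Logic Journal of the IGPL} 16 (2008), 1--13.
\bibitem{AR} M. Ardeshir and W. Ruitenburg, Basic propositional calculus I, \emph{Mathematical Logic Quarterly} 44 (1998), 317--343.
\bibitem{BC} S. Bova and L. Cabrer, Unification and projectivity in De Morgan and Kleene algebras, arXiv:1401.3576.
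\bibitem{CZ} A. Chagrov and M. Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.
\bibitem{Fr} H. Friedman, One hundred and two problems in mathematical logic, \emph{Journal of Symbolic Logic} 40 (1975), 113--129.
\bibitem{Gh1} S. Ghilardi, Unification through projectivity, \emph{Journal of Logic and Computation} 7 (1997), 733--752.
\bibitem{Gh2} S. Ghilardi, Unification in intuitionistic logic, \emph{Journal of Symbolic Logic} 64 (1999), 859--880.
\bibitem{Gh3} S. Ghilardi, Best solving modal equations, \emph{Annals of Pure and Applied Logic} 102 (2000), 183--198.
\bibitem{Gi} I. van der Giessen, Admissible rules for six intuitionistic modal logics, \emph{Annals of Pure and Applied Logic} 174 (2023), 103233.
\bibitem{Ie} R. Iemhoff, On the admissible rules of intuitionistic propositional logic, \emph{Journal of Symbolic Logic} 66 (2001), 281--294.
\bibitem{Je1} E. Je\v{r}\'abek, Admissible rules of modal logics, \emph{Journal of Logic and Computation} 15 (2005), 411--431.
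\bibitem{Je2} E. Je\v{r}\'abek, Complexity of admissible rules, \emph{Archive for Mathematical Logic} 46 (2007), 73--92.
\bibitem{Je3} E. Je\v{r}\'abek, Rules with parameters in modal logic II, arXiv:1905.13157.
\bibitem{La} R. E. Ladner, The computational complexity of provability in systems of modal propositional logic, \emph{SIAM Journal on Computing} 6 (1977), 467--480.
\bibitem{Lu} N. V. Lukashov, Unification and admissible rules in modal logics $\mathsf K+\Box^n\bot$, arXiv:2612.29016.
\bibitem{PY} C. H. Papadimitriou and M. Yannakakis, A note on succinct representations of graphs, \emph{Information and Control} 71 (1986), 181--185.
\bibitem{Pa} P. Pawlowski, Unification for modal logic K is undecidable. A short note, arXiv:2612.01898.
\bibitem{Ru1} W. Ruitenburg, Constructive logic and the paradoxes, \emph{Modern Logic} 1 (1991), 271--301.
\bibitem{Ru2} W. Ruitenburg, Basic logic, K4, and persistence, \emph{Studia Logica} 63 (1999), 343--352.
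\bibitem{Ry} V. V. Rybakov, \emph{Admissibility of Logical Inference Rules}, Elsevier, 1997.
\bibitem{Vi} A. Visser, A propositional logic with explicit fixed points, \emph{Studia Logica} 40 (1981), 155--175.
\end{thebibliography}

\end{document}
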